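\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Hom}{{\rm Hom}}
\title{Admissible representations and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be the automorphism group of an algebraically closed extension
of ${\mathbb C}$ of countably infinite transcendence degree. Rovinsky
embedded pure motives into the graded semi-simple admissible
representations of $G$ of finite length, and conjectured that the
embedding is an equivalence. We prove that this conjecture implies
Grothendieck's standard conjectures in characteristic zero, and hence
the Hodge conjecture for all abelian varieties.

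More precisely, we attach admissible representations of $G$ to
valuations of the base field. The standard conjectures turn out to be
equivalent to the assertion that these representations, and those
coming from cohomology, are motivic.

In the appendix a twisted form of the construction shows that the
analogue of Rovinsky's conjecture fails in every finite positive
transcendence degree, even for polarizable representations taken up to
a character.
\end{abstract}
\maketitle

\parskip 2mm
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, $F$ an
algebraically closed extension of $k$ of countably infinite
transcendence degree, and $G=G_{F/k}$ the group of automorphisms of $F$
over $k$. The subgroups $G_{F/K}$, with $K$ finitely generated over $k$,
form a base of open subgroups. A representation of $G$ over $\Q$ is
{\sl admissible} if each vector has an open stabilizer and each open
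subgroup has a finite-dimensional space of invariants.

Let $N$ be a simple effective motive modulo numerical equivalence which
is not the product of an effective motive with the Lefschetz motive
$\LL$. In \cite{rep} Rovinsky attaches to $N$ an irreducible admissible
representation
$${\mathbb B}^0(N)=\varinjlim\Hom(M(X),N).$$
Here $X$ runs over the smooth projective models of the finitely
generated extensions of $k$ in $F$, and $M(X)$ is the covariant motive
of $X$. We call these representations {\sl motivic}. The central
conjecture of \cite{rep}, in the form given in \cite{stab}, is the
following.

\noindent{\bf (M)} {\it Every irreducible admissible representation of
$G$ is motivic.}

It would describe the category of pure motives in terms of the group
$G$ alone.

\subsection{} No cohomology theory enters the statement of (M). Our main
result is that (M) nevertheless contains the standard conjectures.

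We define two classes of irreducible admissible representations. The
{\sl homological} ones (\S\ref{functors}) come from cycles modulo
homological equivalence. The {\sl limit} ones (\S\ref{limits}) come from
a presentation $k=\overline{k_0(t)}$: one lets a variety over $k$
degenerate at $t=0$, and counts the occurrences of a given numerical
motive over $k_0$ in the limit.

\begin{theorem} \label{main} Let $k$ be of infinite transcendence degree
over $\Q$, e.g., $k={\mathbb C}$. The following conditions are
equivalent:
\begin{enumerate}
\item the standard conjectures hold for all smooth projective varieties
over all algebraically closed fields of characteristic zero;
\item all homological and all limit representations of $G$ are motivic.
\end{enumerate}
In particular, {\rm (M)} implies the standard conjectures of Lefschetz
and K\"unneth type, and the coincidence of homological and numerical
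equivalence. \end{theorem}

By the theorems of Andr\'e \cite{and}, it follows that (M) also implies
the variational Hodge conjecture and the Hodge conjecture for all
complex abelian varieties.

The proof goes as follows. Condition (2) forces numerically trivial
correspondences to act nilpotently on the functors from which our
representations are built (Corollary \ref{nilp}). Given $X$ of dimension
$n$, we degenerate a smooth hypersurface to a hypersurface birational to
$X$. A high exterior or symmetric power of the primitive motive of the
smooth hypersurface has no cohomology, so by (2) its limit is
numerically zero. This determines the parity of each numerical summand
of $M(X)$ which does not come from lower dimension (Proposition
\ref{parity}). Since $H^{n-1}(X)$ has the opposite parity, it must come
from lower dimension, and an induction on $n$ concludes.

\subsection{} The semi-linear representations of \cite{pgl} and
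\cite{adm} were studied as an approach to (M). Let ${\mathcal I}_G$ be
the category of representations with open stabilizers whose
$G_{F/K}$-invariants do not change under purely transcendental
extensions of $K$. The conjecture of \cite[\S7.2]{pgl} predicts the
following.

\noindent{\bf ($\boldsymbol\Omega$)} {\it Every irreducible object of
${\mathcal I}_G$ embeds into $\bigotimes^{\bullet}_F\Omega^1_{F/k}$.}

It implies Bloch's conjecture on 0-cycles in all dimensions; for surfaces
with $p_g=0$ see the recent preprint \cite{oai}. In
\cite[Corollary 7.8]{pgl}, (M) is deduced from ($\Omega$) under the
additional hypothesis that homological and numerical equivalence
coincide. Theorem \ref{main} shows that this hypothesis is necessary,
and that a special case of it is enough.

\begin{corollary} \label{omega} Let $k$ be as in Theorem \ref{main}, and
assume $(\Omega)$. Then the following conditions are equivalent:
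\begin{enumerate}
\item Conjecture {\rm (M)} holds;
\item the standard conjectures hold in characteristic zero;
\item for each connected smooth projective $X$ over $k$, the numerically
trivial self-correspondences of $X$ act nilpotently on
$\Gamma(X,\Omega^{\dim X}_{X/k})$.
\end{enumerate} \end{corollary}

We prove neither (M) nor ($\Omega$), and we do not prove that the
standard conjectures imply (M) for all admissible representations. In
\cite{rep}, (M) is derived from the standard conjectures together with
the Bloch--Beilinson conjectures and a conjecture on generic 0-cycles.

Several ideas are borrowed. Degenerations of hypersurfaces and motivic
nearby cycles were used by Ayoub \cite{cons} to reduce Schur finiteness
to the case of hypersurfaces. Weight complexes are due to Bondarko
\cite{bon}, who also considered them modulo numerical equivalence; their
use as a source of tensor functors follows Bachmann \cite{bac}. Lemmas
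\ref{cover} and \ref{pencil} are variants of known arguments, cf.
\cite{kle,ara,via}. A precedent for Theorem \ref{main} is Beilinson's
result \cite{bei} that a motivic $t$-structure would imply the standard
conjectures; there compatibility with cohomology is part of the
hypothesis.

\subsection{} If the transcendence degree of $F$ is a finite number $n$,
then $G$ is locally compact. It is suggested in the introduction of
\cite{rep} that, at least for $n\le2$, the polarizable representations
are then close to the primitive $n$-motives, although twisting by a
character already leaves the motivic class. In the appendix we construct,
for every $n\ge1$, an irreducible admissible polarizable representation
which is not a twist of a motivic one (Theorem \ref{finite}). This
result is unconditional.

\section{From functors on motives to representations} \label{functors}

For an algebraically closed field $\kappa$ of characteristic zero, let
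${\mathcal C}_{\kappa}$, ${\mathcal H}_{\kappa}$ and
${\mathcal M}_{\kappa}$ be the categories of covariant motives with
rational coefficients modulo rational, homological and numerical
equivalence, with $\LL$ inverted. Thus, for connected $X$ and $Y$, a
morphism $M(X)\to M(Y)$ is the class of a cycle of dimension $\dim X$ on
$X\times Y$.

We write $H^{\ast}$ for $\ell$-adic cohomology and omit Tate twists. It
is a contravariant functor on motives, and $H^{\ast}(\LL)$ is in degree
2. By comparison with singular cohomology, the spaces of morphisms in
${\mathcal H}_{\kappa}$ are finite-dimensional over $\Q$. The category
${\mathcal M}_{\kappa}$ is abelian and semi-simple \cite{jan}.

In this section a {\sl functor} is a $\Q$-linear contravariant functor
to $\Q$-vector spaces. We write $S(X)$ for $S(M(X))$, and $f^{\ast}$ for
$S(f)$.

\begin{lemma} \label{birat} Let $S$ be a functor on effective Chow
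motives over $k$ such that $S(M\otimes\LL)=0$ for all effective $M$. Put
$W_S=\varinjlim S(X)$, where $X$ runs over the smooth projective models
of the finitely generated extensions of $k$ in $F$.
\begin{enumerate}
\item $W_S$ is an object of ${\mathcal I}_G$, and
$W_S^{G_{F/k(X)}}=S(X)$.
\item For any such models $X,Y$ and any $\gamma:M(Y)\to M(X)$ there is
$h_{\gamma}\in\Q[G]$, independent of $S$, such that
$\gamma^{\ast}w=h_{\gamma}w$ for all $w\in S(X)$.
\end{enumerate} \end{lemma}
{\it Proof.} Consider the quotient of the category of effective Chow
motives by the morphisms factoring through some $M\otimes\LL$. In this
quotient the morphisms from $M(Y)$ to $M(X)$ form the group
$CH_0(X_{k(Y)})_{\Q}$, and $M(X)$ depends functorially on the function
field of $X$, cf. \cite[\S2]{ks}. The functor $S$ factors through the
quotient. So $S(K)$ is defined for finitely generated $K$, the group $G$
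acts on $W_S$, and $S(K)=S(K(x))$ for a transcendental $x$.

Let $K'/K$ be a finite Galois extension with group $\Gamma$, and let
$\pi$ be the corresponding map of models. In the quotient category one
has $\pi\circ\pi^t=|\Gamma|$ and $\pi^t\circ\pi=\sum_{g\in\Gamma}g$.
Hence $S(K)=S(K')^{\Gamma}$. Any finitely generated extension of $K$ is
contained in a finite Galois extension of a purely transcendental one.
Therefore the transition maps are injective, and (1) follows.

For $w\in S(X)$, the rule $\gamma\mapsto\gamma^{\ast}w$ defines a
$G$-equivariant map
$$CH_0(X_F)_{\Q}=\varinjlim\nolimits_YCH_0(X_{k(Y)})_{\Q}
\longrightarrow W_S.$$
It sends the point $\iota\in X(F)$, given by the inclusion
$k(X)\subset F$, to $w$. The $G$-module $CH_0(X_F)_{\Q}$ is generated by
$\iota$, cf. \cite[\S6]{rep} or \cite[\S7.2]{pgl}. It remains to choose
$h_{\gamma}$ with $\gamma=h_{\gamma}\iota$. \qed

Call a functor $\Theta$ on ${\mathcal C}_k$ {\sl admissible} if its
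values are finite-dimensional and there is an integer $j$ such that
$\Theta(M\otimes\LL^j)=0$ for all effective $M$. Subquotients of
admissible functors are admissible.

Let $S$ be a simple admissible functor. There is a largest $j$ for which
$S(-\otimes\LL^j)$ is non-zero on effective motives. Lemma \ref{birat}
applies to this twist of $S$, and we denote the resulting representation
again by $W_S$. The representations $W_S$, where $S$ runs over the simple
subquotients of $\Theta$, are called the {\sl constituents} of $\Theta$.

\begin{proposition} \label{simple} For any simple admissible functor $S$
the representation $W_S$ is irreducible and admissible. It is motivic if
and only if $S$ annihilates all numerically trivial morphisms.
\end{proposition}
{\it Proof.} We may suppose that $j=0$. Admissibility follows from Lemma
\ref{birat}(1). Let $w\in S(X)$ be any non-zero vector. As $S$ is simple,
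every element of every $S(M)$ has the form $b^{\ast}w$. By Lemma
\ref{birat}(2), $w$ generates the $G$-module $W_S$. Thus $W_S$ is
irreducible.

Suppose that $f:M'\to M$ is numerically trivial and $f^{\ast}x\neq0$ for
some $x\in S(M)$. By simplicity, $x=b^{\ast}w$ and $w=a^{\ast}f^{\ast}x$
for some morphisms $a$ and $b$. Then $\gamma=b\circ f\circ a$ is a
numerically trivial endomorphism of $M(X)$, and
\begin{equation} \label{fixed} \gamma^{\ast}w=w. \end{equation}
Hence $h_{\gamma}w=w$. On the other hand, Lemma \ref{birat}, applied to
$\Hom_{{\mathcal M}_k}(-,N)$, shows that $h_{\gamma}$ annihilates the
$G_{F/k(X)}$-invariants of every ${\mathbb B}^0(N)$. So $W_S$ is not
motivic.

Conversely, suppose that $S$ annihilates the numerically trivial
morphisms. Then it extends to a simple functor on the semi-simple
category ${\mathcal M}_k$, so $S=\Hom_{{\mathcal M}_k}(-,N)$ with $N$
simple. Since $j=0$, the motive $N$ is effective and $N\otimes\LL^{-1}$
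is not. Thus $W_S={\mathbb B}^0(N)$. \qed

\begin{corollary} \label{nilp} Let $\Theta$ be an admissible functor all
of whose constituents are motivic. Then $\Theta(f)$ is nilpotent for
every numerically trivial endomorphism $f$ of a Chow motive $M$. In
particular, $\Theta(M)=0$ if $H^{\ast}(M)=0$. \end{corollary}
{\it Proof.} Suppose that $\Theta(f)$ is not nilpotent. The space
$\Theta(M)$ is finite-dimensional. So, after replacing $f$ with a
polynomial in $f$ without constant term, we have $f^{\ast}x=x$ for some
$x\neq0$. By Zorn's lemma, the subfunctor generated by $x$ has a simple
quotient $S$. The image of $x$ in $S(M)$ is non-zero, so $S(f)\neq0$.
This contradicts Proposition \ref{simple}. For the last assertion take
$f={\rm id}_M$. \qed

{\sc Example.} For $P\in{\mathcal H}_k$ the functor
$\Hom_{{\mathcal H}_k}(-,P)$ is admissible, because the cohomology of
$M\otimes\LL^j$ lies in degrees $\ge2j$ when $M$ is effective. The
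constituents of these functors are the {\sl homological} representations.

\section{Limit representations} \label{limits}

In this section $k=\overline{k_0(t)}$, where $k_0$ is algebraically
closed and $t$ is transcendental over $k_0$. We fix an embedding of $k$
over $k_0(t)$ into the union of the fields $K_e=k_0((t^{1/e}))$.

\subsection{} Let $DM_{gm}$ be Voevodsky's triangulated category of
geometric motives with rational coefficients. It contains the Chow
motives as a full tensor subcategory. We use two published constructions.

The first is Ayoub's functor of nearby cycles, cf.
\cite[\S\S3.3, 3.5]{six} and \cite[\S10]{etale}. For each $e$ this is an
exact symmetric monoidal functor
$\Psi_e:DM_{gm}(K_e)\longrightarrow DM_{gm}(k_0)$ with the following
properties.
\begin{itemize}
\item[(a)] If $e$ divides $e'$, then $\Psi_e$ is isomorphic to the
composition of base change to $K_{e'}$ with $\Psi_{e'}$.
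\item[(b)] Let $V$ be the generic fibre of a regular scheme, projective
and flat over $k_0[[t^{1/e}]]$, whose special fibre $D=\bigcup_iD_i$ is a
reduced divisor with simple normal crossings. Then $\Psi_e(M(V)^{\vee})$
is the direct image to ${\rm Spec}\,k_0$ of a motive $\psi$ on $D$ with
$\psi|_{D_i}\cong j_{i\ast}\Q$. Here $j_i$ is the inclusion into $D_i$ of
the complement of the other components.
\item[(c)] The $\ell$-adic realization takes $\Psi_e$ to the usual
functor of nearby cycles. Thus $H^{\ast}(\Psi_eM)$ is functorially
isomorphic to the geometric cohomology of $M$.
\end{itemize}
By the semi-stable reduction theorem \cite{kkms}, every smooth projective
variety over $k$ has a model as in (b) for some $e$.

The second is the weight complex functor
$DM_{gm}(k_0)\to K^b({\mathcal C}_{k_0})$ of \cite{bon}. It is exact, it
sends a Chow motive to itself in degree zero, and it is symmetric
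monoidal \cite{bac,aok}. We compose it with the projection to
$K^b({\mathcal M}_{k_0})$. Since ${\mathcal M}_{k_0}$ is semi-simple,
taking cohomology identifies the latter category with the category of
bounded graded objects of ${\mathcal M}_{k_0}$, with the Koszul sign rule.

Every Chow motive over $\bigcup_eK_e$, and every morphism, is defined
over some $K_{m!}$. Fix isomorphisms (a) along the chain of these fields.
The two constructions then give a $\Q$-linear functor
$$\omega=(\omega^a)_{a\in{\mathbb Z}}:{\mathcal C}_k\longrightarrow
\{\mbox{bounded graded objects of ${\mathcal M}_{k_0}$}\}.$$
It is symmetric monoidal at each finite level. Hence, up to isomorphism,
it commutes with tensor products and with exterior and symmetric powers.

Let $n\ge1$. Call a motive {\sl $n$-small} if it is a direct summand of a
finite sum of motives $M(Z)\otimes\LL^j$ with $\dim Z<n$ and
$j\in{\mathbb Z}$. This class is stable under duality and under twists by
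$\LL^{\pm1}$.

\begin{lemma} \label{semistable} Let $V$ be as in {\rm (b)}, of dimension
$n\ge1$. Then all $\omega^a(M(V))$ are effective, and
$$\sum_a(-1)^a[\omega^a(M(V))]=\sum_i[M(D_i)]$$
in the Grothendieck group of ${\mathcal M}_{k_0}$ modulo the classes of
$n$-small motives. Moreover, $\omega(\LL)\cong\LL$. \end{lemma}
{\it Proof.} Put $D_I=\bigcap_{i\in I}D_i$. The Mayer--Vietoris triangles
for the closed covering $\{D_i\}$ exhibit $\psi$ as a successive
extension of the objects $\psi|_{D_I}[1-|I|]$. By localization and
purity, $j_{i\ast}\Q$ is a successive extension of the objects
$\Q_{D_J}(1-|J|)[1-|J|]$, one for each $J$ containing $i$. For each $I$
choose $i\in I$ and restrict this description to $D_I$.

Now take direct images and dualize. We find that $\Psi_eM(V)$ is a
successive extension of the motives $M(D_i)$, each taken once and without
shift, and of shifts of motives $M(D_J)\otimes\LL^j$ with $|J|\ge2$ and
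$j\ge0$. The first two assertions follow from the long exact sequences of
cohomology. For $V={\mathbb P}^1$ with its smooth model we get
$\omega({\bf 1}\oplus\LL)\cong{\bf 1}\oplus\LL$, which gives the last
one. \qed

\subsection{} For $N\in{\mathcal M}_{k_0}$ and $a\in{\mathbb Z}$ put
$$\Theta_{N,a}(M)=\Hom_{{\mathcal M}_{k_0}}(\omega^a(M),N).$$
These spaces are finite-dimensional. If $M$ is effective, Lemma
\ref{semistable} shows that $\omega^a(M\otimes\LL^j)$ is a summand of a
sum of motives $M(Z)\otimes\LL^j$. Let $N$ be a summand of
$M(X)\otimes\LL^m$. A morphism from $M(Z)\otimes\LL^j$ to $N$ is given by
a cycle of dimension $\dim Z+j-m$ on $Z\times X$, so it vanishes for
$j>m+\dim X$. Thus the functor $\Theta_{N,a}$ is admissible.

The {\sl limit} representations of $G$ are the constituents of the
functors $\Theta_{N,a}$, for all choices of $k_0$, $t$, the embedding of
$k$, $N$ and $a$.

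Write ${\mathbb S}^r_n$ for the $r$-th exterior power if $n$ is even, and
for the $r$-th symmetric power if $n$ is odd. A finite-dimensional graded
vector space is annihilated by ${\mathbb S}^r_n$ for large $r$ if and
only if all its degrees are congruent to $n$ modulo 2.

\begin{proposition} \label{parity} Suppose that all limit representations
are motivic. Let $X$ be a connected smooth projective variety over $k_0$
of dimension $n\ge1$. Let $N$ be a simple summand of $M(X)$ in
${\mathcal M}_{k_0}$ which is not $n$-small. Then ${\mathbb S}^r_nN=0$
for all large $r$. \end{proposition}
{\it Proof.} The variety $X$ is birational to an integral hypersurface
$\{g=0\}$ in ${\mathbb P}^{n+1}_{k_0}$. Let $\{h=0\}$ be a smooth
hypersurface of the same degree, and let $V$ be the smooth hypersurface
$\{g+th=0\}$ over $k$. One has
$$M(V)=Q\oplus{\bf 1}\oplus\LL\oplus\dots\oplus\LL^n$$
in ${\mathcal C}_k$, where $Q$ has cohomology only in degree $n$. Hence
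$H^{\ast}({\mathbb S}^r_nQ)=0$ for large $r$. By Corollary \ref{nilp},
all the functors $\Theta_{N',a}$ vanish on ${\mathbb S}^r_nQ$. This means
that
\begin{equation} \label{vanish}
{\mathbb S}^r_n\,\omega(Q)\cong\omega({\mathbb S}^r_nQ)=0.
\end{equation}

The family $\{g+th=0\}$ is smooth over the base at the generic point of
its special fibre, and it remains so after extracting a root of $t$.
Choose a semi-stable model of $V$ dominating such a base change. One of
the components of its special fibre, say $D_1$, is birational to $X$. By
weak factorization \cite{akmw} and the blow-up formula, $[M(D_1)]$ and
$[M(X)]$ agree modulo $n$-small motives. So $N$ is a summand of $M(D_1)$.

By Lemma \ref{semistable}, $N$ has positive multiplicity in
$\sum_a(-1)^a[\omega^a(Q)]$. It is therefore a summand of $\omega^a(Q)$
for some {\sl even} $a$. The sign rule is trivial in even degrees, so
${\mathbb S}^r_nN$, placed in degree $ra$, is a summand of
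(\ref{vanish}). \qed

\section{Cohomology coming from lower dimension} \label{lower}

Let $X$ be a connected smooth projective variety of dimension $n$, and
let $L$ be multiplication by the class of a hyperplane section. The
standard conjecture $B(X)$ of Lefschetz type says that the inverse of
$L^{n-i}:H^i(X)\to H^{2n-i}(X)$ is algebraic for each $i<n$. We recall
the following facts from \cite{kle}. The conjecture is independent of the
polarization, is stable under products, and implies that the K\"unneth
projectors of $X$ are algebraic. In characteristic zero it also implies
that homological and numerical equivalence coincide on $X$. Its validity
is not affected by extensions of algebraically closed base fields.

In this section we fix $n\ge1$ and {\it assume that $B(Z)$ holds whenever
$\dim Z<n$, over all algebraically closed fields of characteristic zero.}
By the facts above and \cite{jan}, the $n$-small homological motives then
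form a semi-simple category. In particular, each morphism $c$ between
them has a {\sl quasi-inverse}, i.e., a morphism $s$ with $csc=c$.

For $X$ of dimension $n$, let $H^i_{<n}(X)\subseteq H^i(X)$ be the sum of
the images of the maps $u^{\ast}$, over all morphisms $u:M(X)\to A$ with
$A$ an $n$-small homological motive. Taking a direct sum, we see that it
is the image of a single such map. Clearly,
$LH^{i-2}_{<n}(X)\subseteq H^i_{<n}(X)$.

\begin{lemma} \label{cover} If $H^i_{<n}(X)=H^i(X)$ for all $i<n$, then
$B(X)$ holds. \end{lemma}
{\it Proof.} Fix $i<n$, and choose $u:M(X)\to A$ with $A$ $n$-small and
$u^{\ast}$ surjective in degree $i$. Its transpose is a morphism
$v:A^{\vee}\otimes\LL^n\to M(X)$. By Poincar\'e duality, $v^{\ast}$ is
injective on $H^{2n-i}(X)$. The map $v^{\ast}L^{n-i}u^{\ast}$ is induced
by a morphism of $n$-small motives. If $s$ is a quasi-inverse of that
morphism, then
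$$v^{\ast}L^{n-i}(u^{\ast}s^{\ast}v^{\ast})L^{n-i}u^{\ast}
=v^{\ast}L^{n-i}u^{\ast}$$
on $H^i(A)$. Cancel $v^{\ast}$ on the left and $u^{\ast}$ on the right.
As $L^{n-i}$ is bijective, the algebraic map $u^{\ast}s^{\ast}v^{\ast}$
is its inverse. \qed

\begin{lemma} \label{pencil} One has $H^i_{<n}(X)=H^i(X)$ for all
$i\le n-2$. \end{lemma}
{\it Proof.} We may suppose that $n\ge2$, and we use induction on $i$.
Choose a general pencil of hyperplane sections, with smooth base locus
$Z$. Let $\pi:\widetilde{X}\to X$ be the blow-up along $Z$, and let $Y$
be the geometric generic fibre of $\widetilde{X}\to{\mathbb P}^1$.

By the weak Lefschetz theorem, the restriction $H^i(Y)\to H^i(Z)$ is
injective. Both $Y$ and $Z$ have dimension $<n$. So the morphism
$M(Z)\to M(Y)$ has a quasi-inverse $\rho$, and $\rho^{\ast}(y|_Z)=y$ for
all $y\in H^i(Y)$. The Galois conjugates of $\rho$ satisfy the same
identity. Averaging them, we may suppose that $\rho$ is defined over the
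function field of ${\mathbb P}^1$. The closure of a cycle representing
$\rho$ gives a morphism $\widetilde{\rho}:M(\widetilde{X})\to M(Z)$.

Let $\alpha\in H^i(X)$. By the blow-up formula,
$$\widetilde{\rho}^{\,\ast}(\alpha|_Z)=\pi^{\ast}\beta+e(\delta),
\qquad\beta\in H^i(X),\quad\delta\in H^{i-2}(Z),$$
where $e$ is the pull-back to the exceptional divisor followed by the
Gysin map. Here $\beta=\pi_{\ast}\widetilde{\rho}^{\,\ast}(\alpha|_Z)$
belongs to $H^i_{<n}(X)$.

By the weak Lefschetz theorem, $\delta=\delta'|_Z$ for some
$\delta'\in H^{i-2}(X)$, and then $e(\delta)|_Y=(L\delta')|_Y$.
Restricting the displayed equality to $Y$, we obtain
$\alpha|_Y=(\beta+L\delta')|_Y$. Hence $\alpha=\beta+L\delta'$. By the
induction hypothesis, $\delta'\in H^{i-2}_{<n}(X)$. \qed

\section{Main theorem}

\subsection{}
{\it Proof of Theorem \ref{main}.} Assume (2). We first check that
\begin{equation} \label{nophantom}
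\mbox{an object of ${\mathcal H}_k$ whose image in ${\mathcal M}_k$ is
zero is itself zero.} \end{equation}
Such an object is the image of a projector on some $M=M(X)\otimes\LL^j$.
Lift the projector to an endomorphism $p$ in ${\mathcal C}_k$. Then $p$
is numerically trivial. The homological representations are motivic, so
by Corollary \ref{nilp} it acts nilpotently on
$\Hom_{{\mathcal H}_k}(M,M)$. Thus the projector is nilpotent, and hence
zero.

We prove $B(X)$ by induction on $n=\dim X$, for all algebraically closed
fields of characteristic zero at once. The case $n=0$ is trivial. Let
$n\ge1$. The variety $X$ is defined over a finitely generated field, and
$k$ has infinite transcendence degree. So we may suppose that $X$ is
defined over an algebraically closed subfield $k_0$ with
$k=\overline{k_0(t)}$ and $t$ transcendental over $k_0$. Homological and
numerical triviality are not affected by the extension $k/k_0$, so
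(\ref{nophantom}) holds over $k_0$ as well.

Write $M(X)=A\oplus A'$ in ${\mathcal H}_{k_0}$, where $A$ is $n$-small
and $\dim H^{\ast}(A)$ is as large as possible. We claim that the image
of $A'$ in ${\mathcal M}_{k_0}$ has no non-zero $n$-small summand.
Otherwise there are morphisms $u:A'\to A''$ and $v:A''\to A'$ in
${\mathcal H}_{k_0}$, with $A''$ $n$-small, such that $vu$ is numerically
a non-zero projector. Then $vu$ is not nilpotent. The algebra
${\rm End}(A')$ is finite-dimensional, so by Fitting's lemma $vu$
restricts to an automorphism of a non-zero summand of $A'$. This summand
is isomorphic to a summand of $A''$, contrary to the choice of $A$.

By Proposition \ref{parity}, every simple summand of the image of $A'$ in
${\mathcal M}_{k_0}$ is annihilated by ${\mathbb S}^r_n$ for large $r$.
The same then holds for their direct sum. By (\ref{nophantom}),
${\mathbb S}^r_nA'=0$ in ${\mathcal H}_{k_0}$ for large $r$. Therefore
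$H^{\ast}(A')$ lies in degrees congruent to $n$ modulo 2. In particular
$H^{n-1}(A')=0$, i.e.,
$$H^{n-1}(X)=H^{n-1}(A)=H^{n-1}_{<n}(X).$$
Lemmas \ref{pencil} and \ref{cover} now give $B(X)$. This proves (1).

Assume (1). Then ${\mathcal H}_{\kappa}={\mathcal M}_{\kappa}$ for every
$\kappa$. By Proposition \ref{simple}, the homological representations
are motivic. For the limit representations it suffices, by the same
proposition, to show that $\omega(f)=0$ for each homologically trivial
morphism $f$.

For $M$ defined over $K_e$, the cohomology $H^{\ast}(\Psi_eM)$ is the
abutment of the weight spectral sequence \cite[\S\S2.3--2.4]{bon}. Its
$E_1$-term is the realization of the weight complex, and it is functorial
from $E_2$ on. It degenerates at $E_2$: all the data descend to a
finitely generated field, and distinct rows are Galois modules of
distinct weights. The functor $H^{\ast}$ is exact and faithful on
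${\mathcal M}_{k_0}={\mathcal H}_{k_0}$, so
$E_2=H^{\ast}(\omega(M))$. Thus $H^{\ast}(\omega(f))$ is the map induced
by $H^{\ast}(\Psi_ef)$ on the associated graded spaces. It is zero by
property (c) of \S\ref{limits}, and hence $\omega(f)=0$.

Finally, (M) implies (2), since homological and limit representations are
irreducible and admissible by Proposition \ref{simple}. \qed

\subsection{}
{\it Proof of Corollary \ref{omega}.} By Theorem \ref{main}, (1) implies
(2). Under ($\Omega$), (2) implies (1) by \cite[Corollary 7.8]{pgl}.
Clearly, (2) implies (3).

Assume (3). By Theorem \ref{main}, it is enough to show that $W_S$ is
motivic for every simple admissible functor $S$. We normalize $S$ by a
twist, so that Lemma \ref{birat} applies to it. By ($\Omega$), $W_S$
embeds into $(\Omega^1_{F/k})^{\otimes q}$ for some $q$. According to
\cite[Proposition 7.6]{pgl}, the image of an object of ${\mathcal I}_G$
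in this module consists of regular $q$-forms on smooth projective models.
Thus $W_S$ embeds into $W_{S'}$, where $S'(X)=\Gamma(X,\Omega^q_{X/k})$.
By Lemma \ref{birat}, this identifies $S$, on effective motives, with a
subfunctor of $S'$.

A non-zero regular $q$-form has a non-zero restriction to some connected
smooth closed subvariety $Z$ of dimension $q$. So there is a non-zero
vector $w\in S(Z)\subseteq\Gamma(Z,\Omega^q_{Z/k})$. If $W_S$ were not
motivic, then (\ref{fixed}) would provide a numerically trivial
self-correspondence of $Z$ fixing $w$. This contradicts (3). \qed

{\it Remark.} Condition (2) of Theorem \ref{main} was used only through
the conclusion of Corollary \ref{nilp}. So the standard conjectures in
characteristic zero also follow if all numerically trivial
self-correspondences of complex varieties are nilpotent modulo rational
equivalence. No assumption on K\"unneth projectors is needed.

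\appendix
\section{Non-motivic representations in finite transcendence degree}

In this appendix $k=\overline{k_0(t)}$ as in \S\ref{limits}, while $F$ is
algebraically closed of {\sl finite} transcendence degree $n\ge1$ over
$k$. The group $G=G_{F/k}$ is locally compact. A representation of $G$
over $\Q$ is {\sl polarizable} if it carries a positive definite
symmetric form which $G$ preserves up to the modulus.

A {\sl primitive $q$-motive} is a summand $N$ of the numerical motive of
a $q$-dimensional variety such that $\Hom(M(Y\times{\mathbb P}^1),N)=0$
whenever $\dim Y<q$. For $q\le n$, the representation attached to $N$ in
\cite{rep} is ${\mathfrak B}^q(N)=\varinjlim\Hom(M(X),N)$, where
$k(X)\subset F$. Its $G_{F/k(X)}$-invariants are $\Hom(M(X),N)$ when
$\dim X=n$.

\begin{theorem} \label{finite} There is an irreducible admissible
polarizable representation of $G$ which is not isomorphic to
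${\mathfrak B}^q(N)\otimes\xi$ for any primitive $q$-motive $N$ with
$q\le n$ and any character $\xi$ of $G$ with open kernel. \end{theorem}

\subsection{The residual datum} Let $E$ be an elliptic curve over $k_0$
without complex multiplication, and let $\eta\neq0$ be a regular $n$-form
on $E^n$. Over ${\mathbb C}$, the Hodge structure generated by $\eta$ is
${\rm Sym}^nH^1(E)$. It occurs once in $H^n(E^n)$, and its endomorphisms
are scalars. So every self-correspondence of $E^n$ multiplies $\eta$ by a
rational number.

For a connected smooth projective $Z$ over $k_0$ of dimension $n$, put
$$W_0(k_0(Z))=\{\gamma^{\ast}\eta~|~\gamma:M(Z)\to M(E^n)\}
\subseteq\Gamma(Z,\Omega^n_{Z/k_0}).$$
This is a finite-dimensional $\Q$-space, and it depends only on the
function field. These spaces are stable under pull-backs and traces, so
they satisfy Galois descent.

Define a $\Q$-valued form by $\delta_{\ast}\gamma^{\ast}\eta=
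\langle\gamma^{\ast}\eta,\delta^{\ast}\eta\rangle\,\eta$. After embedding
a field of definition into ${\mathbb C}$, it becomes
$$\langle\alpha,\beta\rangle=\int_Z\alpha\wedge\overline{\beta}\Big/
\int_{E^n}\eta\wedge\overline{\eta}.$$
Hence it is well defined, symmetric and positive definite. An extension
of function fields of degree $d$ multiplies it by $d$.

\subsection{The representation} Fix an extension $v$ to $k$ of the
$t$-adic valuation. Its value group is $\Q$ and its residue field is
$k_0$. Let $K$ be a finitely generated extension of $k$ of transcendence
degree $n$. Denote by ${\mathcal V}(K)$ the set of extensions $u$ of $v$
to $K$ whose residue field $\kappa(u)$ has transcendence degree $n$ over
$k_0$. By Abhyankar's inequality, their value group is again $\Q$.

Write $p_g$ for the geometric genus of a function field. We claim that
the fields $\kappa(u)$ are finitely generated over $k_0$, and that
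\begin{equation} \label{genus}
\sum_{u\in{\mathcal V}(K)}p_g(\kappa(u))\le p_g(K). \end{equation}
Indeed, take finitely many $u$, and descend $K$ to a finite extension
$k'$ of $k_0(t)$. There these valuations are divisorial. By Abhyankar's
lemma, for large $k'$ they are distinct and have ramification index one
over $k'$, so their residue fields no longer change with $k'$. They are
then given by distinct components $D_i$ of the special fibre $D$ of a
semi-stable model. The direct sum of the spaces
$\Gamma(D_i,\Omega^n_{D_i/k_0})$ embeds into the space of sections of the
dualizing sheaf of $D$. The latter has dimension
$h^n(D,{\mathcal O}_D)=p_g(K)$, cf. \cite{ste}. This proves the claim.

Let $\varepsilon:\Q^{\times}_+\to\{\pm1\}$ be the character sending 2 to
$-1$ and all odd primes to 1. Put
$$W(K)=\bigoplus_{u\in{\mathcal V}(K)}W_0(\kappa(u)).$$
By (\ref{genus}), this space is finite-dimensional. For a finite
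extension $K'/K$ define a map $W(K)\to W(K')$, $w\mapsto w'$, by
\begin{equation} \label{twist}
w'_{u'}=\varepsilon([\kappa(u'):\kappa(u)])\cdot w_u,\qquad u=u'|_K.
\end{equation}
These maps are injective and compatible with towers.

The value group is divisible and the residue characteristic is zero.
Therefore $\sum_{u'|u}[\kappa(u'):\kappa(u)]=[K':K]$. Moreover, if $K'/K$
is Galois, then the decomposition group of $u'$ is
${\rm Gal}(\kappa(u')/\kappa(u))$. It follows that
$W(K)=W(K')^{{\rm Gal}(K'/K)}$ in this case. Thus
$W=\varinjlim_{K\subset F}W(K)$ is an admissible representation of $G$,
with $W^{G_{F/K}}=W(K)$.

The map (\ref{twist}) multiplies the positive definite form
$\sum_u\langle-,-\rangle$ on $W(K)$ by $[K':K]$. Multiplying this form by
the volume of $G_{F/K}$, for a $\Q$-valued Haar measure, we obtain a
polarization of $W$. Taking orthogonal complements shows that every
subrepresentation of $W$ is a direct summand.

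Embed $K_0=k(E^n)$ into $F$, and let $u_0\in{\mathcal V}(K_0)$ correspond
to the constant model. Let $f\in W(K_0)$ be the form $\eta$ placed at
$u_0$. By (\ref{genus}), $W(K_0)=\Q f$. Let $W_1$ be the
subrepresentation generated by $f$. In any decomposition of $W_1$ into
two summands, $f$ lies in one of them. So $W_1$ is irreducible,
admissible and polarizable.

\subsection{}
{\it Proof of Theorem \ref{finite}.} Suppose that
$W_1\cong{\mathfrak B}^q(N)\otimes\xi$. The subgroup of $G$ generated by
the compact subgroups is topologically simple \cite[Theorem 2.9]{rep}, so
$\xi$ is trivial on it. By (\ref{genus}), $W(K)=0$ if $K$ is the function
field of a ruled variety. If $q<n$, then ${\mathfrak B}^q(N)$ has
non-zero vectors over such a field. Hence $q=n$.

The vector $f$ corresponds to a morphism $f':M(E^n)\to N$ over $k$. Write
$M(E)={\bf 1}\oplus M_1(E)\oplus\LL$. As $N$ is a primitive $n$-motive,
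$f'$ factors through $M_1(E)\otimes M(E^{n-1})$.

Let $C$ be a smooth projective curve over $k$, and embed
$k(C\times E^{n-1})$ into $F$. A non-constant map $x:C\to E$ gives a map
$x\times{\rm id}:C\times E^{n-1}\to E^n$. Denote by $f_x$ the
corresponding $G$-translate of $f$. The morphism $M(C)\to M_1(E)$ induced
by $x$ depends additively on $x$, and $\xi$ only rescales the translates
of $f'$. Consequently, $f_x$, $f_y$ and $f_{x+y}$ are linearly dependent
whenever $x$, $y$ and $x+y$ are non-constant. We shall find $C$, $x$, $y$
for which they are independent.

Let $C_1=\{s_1=0\}$ and $C_2=\{s_2=0\}$ be smooth curves on $E\times E$
over $k_0$ in the very ample linear systems of
${\mathcal O}(3\cdot0)\boxtimes{\mathcal O}(3\cdot0)$ and
${\mathcal O}(3\cdot0)\boxtimes{\mathcal O}(6\cdot0)$. Let $s$ be a
general section of the product of these two bundles. Put
$C=\{s_1s_2+ts=0\}$, a smooth connected curve over $k$, and let $x,y$ be
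the two projections to $E$.

The components $C_i\times E^{n-1}$ of the special fibre define valuations
$u_i\in{\mathcal V}(k(C\times E^{n-1}))$. The maps $x$, $y$, $x+y$ are
non-constant on $C_i$, so $u_i$ restricts to $u_0$ under each of them.
Let $\alpha_i$ and $\beta_i$ be the pull-backs of $\eta$ to
$C_i\times E^{n-1}$ under $x\times{\rm id}$ and $y\times{\rm id}$. They
are linearly independent, since $C_i$ is ample. By (\ref{twist}), the
components of $f_x$, $f_y$ and $f_{x+y}$ at $u_i$ are
$$\varepsilon(\deg x|_{C_i})\,\alpha_i,\qquad
\varepsilon(\deg y|_{C_i})\,\beta_i,\qquad\pm(\alpha_i+\beta_i).$$
A relation $af_x+bf_y+cf_{x+y}=0$ therefore gives
$a\,\varepsilon(\deg x|_{C_i})=b\,\varepsilon(\deg y|_{C_i})=\pm c$ for
$i=1,2$. The degrees of $(x,y)$ are $(3,3)$ on $C_1$ and $(6,3)$ on
$C_2$. Hence $a=b$ and $-a=b$, so $a=b=c=0$. This contradiction proves
the theorem. \qed

\end{document}
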